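\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\maxtwo}{max2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\SREV}{\mathrm{SREV}}
\newcommand{\FULL}{\mathrm{FULL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Send Signals, Skip the Reserve -- Mixed Signals for Bayesian Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miltersen and Sheffet showed how an auctioneer who knows the bidders' valuations can compute the best signal to broadcast before a second price auction. They asked how signaling compares with the optimal auction when valuations are private, and whether good schemes can be found when the item has exponentially many types. We answer both questions for independent regular bidders. In Myerson's single-parameter setting, a signal followed by a second price auction with no reserve earns a fifth of what the optimal mechanism earns with one bidder removed. We determine the best signaling revenue of every such instance up to a constant factor. For bounded values, a constant factor is attainable from logarithmically many samples of the type, up to a small additive error, whereas near-optimal revenue needs exponentially many. For listed types and $\alpha$-strongly regular values, arbitrarily correlated across types, we give a multiplicative polynomial time approximation scheme, and we show that the worst-case ratio to the optimal multi-parameter mechanism with one bidder removed is $\Theta(\alpha)$.
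\end{abstract}

\section{Introduction}

\paragraph{Background} In a probabilistic single-item auction, the item for sale has one of $m$ types, and only the auctioneer sees which. She broadcasts a signal about the type, and $n$ bidders then compete in a second price auction. Miltersen and Sheffet \cite{MS} and Emek {\em et al.} \cite{Emek} solved the case in which she knows the valuations. The best {\em mixed} (randomized) signaling scheme is then the solution of a small linear program, and it earns at least half of the welfare that remains when one bidder is removed.

An auctioneer who knew the valuations would rather post a price, so the case of real interest is the Bayesian one, where she knows only their distribution. Emek {\em et al.} proved that case NP-hard in general, and asked for approximation algorithms and for a study of independent valuations. Miltersen and Sheffet asked: {\em How much of the revenue of the optimal auction does signaling recover? And can a good scheme be found when $m$ is exponentially large?}

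\paragraph{Our Results} We take the bidders to be independent, with regular values. Their distributions may differ, and may depend on the type in any way. Let $\OPT$ be the revenue of the best signaling scheme, and let $\REV_{-i}$ be the revenue of the best mechanism of any kind when bidder $i$ is absent.
\begin{itemize}
\item {\em We earn like the optimal auction:} For single-parameter bidders, an efficiently computable scheme earns $\frac15\min_i\REV_{-i}$ (Theorem~\ref{thm:earn}). For multi-parameter bidders with $\alpha$-strongly regular values, $\alpha\le\frac12$, it earns $\frac{\alpha}{40}\min_i\REV_{-i}$, and the order $\alpha$ is best possible (Theorems~\ref{thm:alpha} and~\ref{thm:tight}).
\item {\em We account for the missing bidder:} For single-parameter bidders we give a formula that is within a factor $41$ of $\OPT$ on every instance, and a scheme that is a $41$-approximation (Theorem~\ref{thm:char}).
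\item {\em We work in polynomial time:} For every fixed $\alpha,\eps>0$, a scheme earning $(1-\eps)\OPT$ can be found in polynomial time for $\alpha$-strongly regular values (Theorem~\ref{thm:ptas}). This covers all monotone hazard rate (MHR) distributions, with no bound on the values and no restriction on how a bidder's values for different types are correlated.
\item {\em We handle exponentially many types:} For values in $[0,1]$, the factors $5$, $40/\alpha$ and $41$ are attained, up to an additive $\delta$, from $O(\delta^{-2}\log n)$ samples of the type (Theorem~\ref{thm:sample}). Coming within $1/50$ of $\OPT$ requires $2^{n^{\Omega(1)}}$ samples, even for single-parameter MHR bidders (Theorem~\ref{thm:lower}).
\end{itemize}

\paragraph{Discussion of the model} Removing a bidder from the benchmark is unavoidable, since a second price auction earns nothing when only one bidder wants the item. Some condition like regularity is also needed. If there is one type, and each of two bidders has value $1$ with probability $\eps$ and $0$ otherwise, then $\OPT=\eps^2$ and $\REV_{-i}=\eps$. Our constants are not claimed to be tight. The factor $5$ cannot go below $2$: if types are equally likely and the valuations form the identity matrix, then $\OPT=\frac12$ and $\REV_{-i}=1-\frac1n$.

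\paragraph{Related Research} Cheng {\em et al.} \cite{Cheng} gave an approximation scheme for the Bayesian problem with listed types. Its error is additive, a fraction of the largest possible value, and so it can exceed $\OPT$. Bacchiocchi {\em et al.} \cite{Bacc} extend this line to position auctions. Badanidiyuru, Bhawalkar and Xu \cite{BBX} handle exponentially many types when valuations are known. They also give a Bayesian constant-factor scheme when the type consists of one bit per bidder and the private information is identically distributed, under further assumptions. We know of no earlier constant-factor guarantee for general independent regular bidders, and of no earlier multiplicative approximation scheme for MHR bidders.

Daskalakis, Papadimitriou and Tzamos \cite{DPT} showed that the best joint design of signals and auction is the optimal multi-item mechanism, and that for general valuations signaling can fall far short of it. Fu {\em et al.} \cite{Fu} showed that full revelation is best if Myerson's auction is used with single-parameter bidders. Another way to make a second price auction competitive is to recruit bidders \cite{BK,HR,FLR,Huang}. Our signals create the competition out of the bidders already present.

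We borrow several ideas. Claim~\ref{clm:look} uses Ronen's lookahead argument \cite{Ronen}, and is close in spirit to the result of Fu, Liaw and Randhawa \cite{FLR} that duplicating one bidder suffices. Strong regularity is due to Cole and Roughgarden \cite{CR}, and bounds like Claim~\ref{clm:tail} appear in Cole and Rao \cite{CRao}. Sparsifying a signal by sampling is the method of \cite{Cheng}. Hiding the true type among fresh samples is the method of Dughmi and Xu \cite{DX}, also used in \cite{BBX}.

\paragraph{Organization of Paper} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:earn} compares signaling with the optimal auction, and Section~\ref{sec:char} determines what the removed bidder contributes. Section~\ref{sec:ptas} gives the approximation scheme, Section~\ref{sec:exp} treats exponentially many types, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries -- The Model}
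\label{sec:prelim}

\subsection{The Problem Formalization}
The item has type $j\in[m]$ with probability $p_j>0$. There are $n\ge2$ bidders, and bidder $i$ privately knows his nonnegative values $v_{i1},\dots,v_{im}$, which have finite means. The $n$ value vectors are independent of each other and of the type. The coordinates of one vector may be correlated.

The auctioneer commits to declaring signal $S$ with probability $\varphi(j,S)$ when the type is $j$, and each bidder bids his expected value given $S$. As in \cite{MS}, we view $S$ as a {\em bundle} $x^S\in\mathbb{R}_+^m$ of divisible goods, with $x^S_j=p_j\varphi(j,S)$. For a bundle $x$ put
\[ v_i(x)=\sum_j x_jv_{ij},\qquad \rev(x)=\E\Big[\maxtwo_i v_i(x)\Big], \]
where $\maxtwo$ is the second largest entry ($0$ if there is only one). The function $\rev$ is monotone and positively homogeneous. A scheme is a family of bundles with $\sum_Sx^S\le p$, since any leftover can be revealed, and it earns $\sum_S\rev(x^S)$. The supremum over schemes is $\OPT$.

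We use three benchmarks. $\FULL=\sum_jp_j\rev(e_j)$ is the revenue from revealing the type, where $e_j$ is the $j$th unit vector. $\SREV$ is the revenue from revealing the type and then running Myerson's auction \cite{Myer}. $\REV\ge\SREV$ is the best revenue of a Bayesian incentive compatible, interim individually rational mechanism that sells $p_j$ units of each good $j$. A subscript $-i$ means that bidder $i$ is absent.

Until Section~\ref{sec:exp}, the prior $p$ is listed explicitly. Algorithms may sample the value vectors, and may query quantities that concern a single type, such as quantiles, expected order statistics and optimal revenues. We treat the answers as exact.

\subsection{Regular Distributions}
For a random variable $X\ge0$ and $q\in(0,1)$, let $X(q)=\sup\{\tau:\Pr[X\ge\tau]\ge q\}$. We call $X$ {\em regular} if $qX(q)$ is concave. {\em Every $v_{ij}$ is assumed regular throughout.} The {\em monopoly revenue} of $X$ is $\sup_q qX(q)$. Its {\em virtual value} $\nu(q)$ is the right derivative of $qX(q)$, and $\nu(q)\le X(q)$. Myerson's auction earns $\E[\max_i\nu_i^+]$.

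The quantile function of a regular $X$ is continuous. Hence $X(q)=\tau$ whenever $q=\Pr[X>\tau]$ lies in $(0,1)$. Concavity and nonnegativity give
\begin{equation}\label{eq:conc}
q'X(q')\ \ge\ \frac{1-q'}{1-q}\,qX(q)\ \ge\ (1-q')\,qX(q)\qquad\text{for } q\le q'.
\end{equation}
A regular $X$ is {\em $\alpha$-strongly regular} if $\nu(q)-\alpha X(q)$ is nonincreasing. MHR is the case $\alpha=1$. The condition weakens as $\alpha$ decreases, so we always take $0<\alpha\le\frac12$.

The bidders are {\em single-parameter} if each has one private quantile $q_i$, uniform in $(0,1)$, and his value for type $j$ is $v_{ij}(q_i)$. An example is a private value per click multiplied by a click rate that depends on the bidder and the type. The next claim is standard (compare \cite{Myer,Fu}).

\begin{claim}\label{clm:single}
For single-parameter bidders, no mechanism that sells a bundle $x$ earns more than selling its goods separately by Myerson's auction. In particular $\REV=\SREV$.
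\end{claim}
\begin{proof}
Let $a_j(q)$ be the expected amount of good $j$ that bidder $i$ gets at quantile $q$, and let $U(q)\ge0$ be his utility. By the envelope theorem, $U'=\sum_ja_jv_{ij}'$ almost everywhere. Thus $\E[U]\ge-\int_0^1qU'(q)\,dq$, and his expected payment is at most $\E[\sum_ja_j\nu_{ij}]$. The sum over the bidders is at most $\sum_jx_j\E[\max_i\nu_{ij}^+]$.
\end{proof}

\subsection{Notation}
Let $R_{ij}$ be the monopoly revenue of $v_{ij}$, and let $R_i(x)=\sum_jx_jR_{ij}$. We often single out one bidder and call him bidder $0$. We then write $M_j=\max_{i\ne0}v_{ij}$ and $M(x)=\max_{i\ne0}v_i(x)$. We write $r_j$ for the revenue of Myerson's auction for type $j$ without bidder $0$, and $r(x)=\sum_jx_jr_j$. So $r(p)=\SREV_{-0}$. Since posting a price is a mechanism, $\Pr[M_j>\tau]\le r_j/\tau$.

\section{Earning Like the Optimal Auction}
\label{sec:earn}

We start with an example from \cite{BBX}. Let $m=n$ be even, let the types be equally likely, and let only bidder $j$ want type $j$, at a value uniform in $[0,1]$. The optimal auction earns $\frac14$. A second price auction earns nothing if the type is revealed, and less than $\frac1n$ if it is hidden. Announcing one of the pairs $\{1,2\},\{3,4\},\dots$ earns $\frac16$. Each bidder now has a rival of equal strength, who does the job of a reserve price. We show that this works in general if strength is measured by monopoly revenue.

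\subsection{Reducing to Known Valuations}

\begin{claim}\label{clm:min}
Let $X,Y$ be independent and regular, each with monopoly revenue $1$. Then $\Pr[X>\tau]\ge\frac1{1+\tau}$ for $\tau<1$, and $\E[\min(X,Y)]\ge\ln2$.
\end{claim}
\begin{proof}
Let $H\ge1$ be a monopoly price of $X$, so that it sells with probability $1/H$, and put $c=1-1/H$. For $\tau<H$, the probability $q=\Pr[X>\tau]$ is at least $1/H$. If $q<1$, then \eqref{eq:conc} gives $cq\tau\ge1-q$. So in every case $q\ge\frac1{1+c\tau}\ge\frac1{1+\tau}$. By symmetry we may assume that $Y$ has a monopoly price of at least $H$. Then
\[ \E[\min(X,Y)]\ge\int_0^H\frac{d\tau}{(1+c\tau)(1+\tau)}=H\ln\Big(1+\frac1H\Big)\ge\ln2.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:known}
Every bundle $x$ satisfies $\rev(x)\ge\ln2\cdot\maxtwo_iR_i(x)$.
\end{corollary}
\begin{proof}
Let $i,i'$ have the two largest values of $R_i(x)$, and assume that both are positive. The variable $v_i(x)/R_i(x)$ is a convex combination of the variables $v_{ij}/R_{ij}$, each of monopoly revenue $1$. The same holds for $i'$. The minimum is concave in each argument, so Claim~\ref{clm:min} shows that the expected minimum of the two normalized bids is at least $\ln2$.
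\end{proof}

The next claim says that, on a single type, the second price auction is far from optimal only because of one strong bidder.

\begin{claim}\label{clm:look}
Let $v_1,\dots,v_k$ be independent and regular, with monopoly revenues $R_1,\dots,R_k$. Myerson's auction earns at most $2\,\E[\maxtwo_iv_i]+\max_iR_i$.
\end{claim}
\begin{proof}
Let $w$ be the highest bidder, with ties broken by index. Virtual values are at most values, so $\max_i\nu_i^+\le\nu_w^++\maxtwo_iv_i$. It remains to bound $\E[\nu_w^+]$.

Fix a bidder $i$ and the values of the others, and let $Y_i$ be the largest of those values ($0$ if $k=1$). Bidder $i$ is highest when his quantile is below some threshold $\bar q_i$. His contribution to $\E[\nu_w^+]$ is
\[ \int_0^{\bar q_i}\nu_i^+(q)\,dq=\sup_{q<\bar q_i}qv_i(q)\ \le\ \bar q_iY_i+\bar q_iR_i. \]
The inequality is trivial if $\bar q_i\in\{0,1\}$. Otherwise $v_i(\bar q_i)\le Y_i$ by continuity, and \eqref{eq:conc} gives $(1-\bar q_i)qv_i(q)\le\bar q_iY_i$, which implies it. Finally, $\sum_i\E[\bar q_iY_i]=\E[\maxtwo_iv_i]$ and $\sum_i\E[\bar q_i]=1$.
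\end{proof}

We now use the result for known valuations \cite[Sections 4 and 5]{MS} (see also \cite{GNS}). For any nonnegative matrix $(a_{ij})$, one can compute in polynomial time bundles with $\sum_Sx^S\le p$ and
\[ \sum_S\maxtwo_i\sum_jx^S_ja_{ij}\ \ge\ \frac12\min_{i'}\sum_jp_j\max_{i\ne i'}a_{ij}. \]

\begin{theorem}\label{thm:earn}
One can compute in polynomial time a scheme, and a bidder $0$, such that the scheme earns at least
\[ \frac{\SREV_{-0}}{2+2/\ln2}\ \ge\ \frac15\min_i\SREV_{-i}. \]
For single-parameter bidders, the right-hand side is $\frac15\min_i\REV_{-i}$.
\end{theorem}
\begin{proof}
Let $\B=\min_{i'}\sum_jp_j\max_{i\ne i'}R_{ij}$, and let bidder $0$ attain the minimum. Apply the result just quoted to the matrix $(R_{ij})$. By Corollary~\ref{cor:known}, the resulting scheme earns at least $\frac{\ln2}2\B$ from the true bidders. Applying Claim~\ref{clm:look} to each type, without bidder $0$, gives
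\[ \SREV_{-0}\le2\,\FULL+\B\le\Big(2+\frac2{\ln2}\Big)\max\Big\{\FULL,\frac{\ln2}2\B\Big\}. \]
Use this scheme or full revelation, whichever has the larger guarantee. The last statement is Claim~\ref{clm:single}.
\end{proof}

Suppose that no single-parameter bidder pays more than a fraction $\beta$ of the revenue of the optimal auction. Removing a bidder does not reduce the virtual surplus of the others, so the scheme then earns $\frac{1-\beta}5\REV$.

\subsection{Multi-Parameter Bidders}
With several private parameters, $\REV$ can be much larger than $\SREV$. Strong regularity limits the gap. Put $\rho=1+\alpha$ and $\kappa=8/\alpha^2$, and write $\|X\|_\rho=\E[|X|^\rho]^{1/\rho}$.

\begin{claim}\label{clm:tail}
Let $M$ be the maximum of independent $\alpha$-strongly regular values, from which Myerson's auction earns $r$. Then $\E[M]\le8r/\alpha$ and $\|M\|_\rho\le\kappa r$.
\end{claim}
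\begin{proof}
Assume $r>0$ and put $b=2r$, so that $\Pr[M>b]\le\frac12$. Let $X$ be one of the values, with $q_0=\Pr[X>b]\in(0,\frac12]$. Then $X(q_0)=b$, and concavity gives $\nu(q_0)\ge-q_0b/(1-q_0)\ge-b$. For almost every $q\le q_0$,
\[ q^\alpha\big(q^{1-\alpha}X(q)\big)'=\nu(q)-\alpha X(q)\ge\nu(q_0)-\alpha b\ge-\tfrac32b. \]
Dividing by $q^\alpha$ and integrating up to $q_0$ gives $X(q)\le4b\,(q_0/q)^{1-\alpha}$. So $\Pr[X>\tau]\le q_0(4b/\tau)^{1/(1-\alpha)}$ for $\tau\ge4b$.

The numbers $q_0$ sum to at most $\ln2$, because the product of the numbers $1-q_0$ is at least $\frac12$. Hence $M$ is stochastically dominated by $8rP$, where $\Pr[P>\tau]=\tau^{-1/(1-\alpha)}$ for $\tau\ge1$. We have $\E[P]=1/\alpha$ and $\E[P^\rho]=1/\alpha^2$.
\end{proof}

\begin{theorem}\label{thm:alpha}
If all values are $\alpha$-strongly regular, then $\OPT$ and $\REV_{-i}$ are both at most $\frac8\alpha\SREV_{-i}$, for every $i$. So the scheme of Theorem~\ref{thm:earn} earns at least $\frac\alpha{40}\max\{\OPT,\min_i\REV_{-i}\}$.
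\end{theorem}
\begin{proof}
Call the bidder in question $0$. The second highest bid for $x$ is at most $M(x)\le\sum_jx_jM_j$, and the revenue of a mechanism is at most its welfare. So both quantities are at most $\sum_jp_j\E[M_j]$, and Claim~\ref{clm:tail} applies.
\end{proof}

The dependence on $\alpha$ is necessary. The example uses entry fees, as do the gap examples of \cite{BILW}.

\begin{theorem}\label{thm:tight}
For every $\alpha\le\frac14$ there is an instance with i.i.d.\ $\alpha$-strongly regular values in which $\OPT=O(\alpha)\cdot\min_i\REV_{-i}$.
\end{theorem}
\begin{proof}
Let $a=1/(1-\alpha)\le\frac43$, let $p$ be uniform, and let all $v_{ij}$ be independent with $\Pr[v_{ij}>\tau]=\tau^{-a}$ for $\tau\ge1$. These values have mean $1/\alpha$ and satisfy $\nu=\alpha v$.

Take a bundle with $\sum_jx_j=1$, and let $\tau\ge2/\alpha$. The probability that some $x_jv_{ij}$ exceeds $\tau$, for a given $i$, is at most $\tau^{-a}$. The sum of the terms $x_jv_{ij}$ that do not exceed $\tau$ has mean at most $\tau/2$ and variance at most $\frac a{2-a}\tau^{2-a}\sum_jx_j^a\le2\tau^{2-a}$. By Chebyshev's inequality, $\Pr[v_i(x)>\tau]\le9\tau^{-a}$. Choose $n$ so that $\tau_0=(9n)^{1-\alpha}\ge2/\alpha$. Two bids exceed $\tau\ge\tau_0$ with probability at most $(\tau_0/\tau)^{2a}$. So $\rev(x)\le2\tau_0$, and $\OPT\le18n^{1-\alpha}$ for every $m$.

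With $n-1$ bidders, offer each bidder each good at the highest competing report, in return for an entry fee slightly below his expected total surplus. This is truthful. As $m\to\infty$, he accepts with probability tending to $1$ by the law of large numbers. The revenue therefore approaches the expected maximum of $n-1$ values, which is at least $\int_{(n-1)^{1-\alpha}}^\infty\frac12(n-1)\tau^{-a}d\tau\ge(n-1)^{1-\alpha}/(4\alpha)$.
\end{proof}

\section{Accounting for the Missing Bidder}
\label{sec:char}

In this section the bidders are single-parameter. Theorem~\ref{thm:earn} does not yet approximate $\OPT$, because $\OPT$ can be much larger than $\REV_{-0}$. A very strong bidder $0$ pays the {\em highest} of the other values, which regularity alone does not bound by a multiple of $\REV_{-0}$. We show that his strength acts as a single budget, which the auctioneer divides among the types. Define
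\[ C_0=\max\Big\{\sum_jp_j\E[\min(V_j,M_j)]\ :\ V\in\mathbb{R}^m_+,\ \sum_jp_jV_j\le R_0(p)\Big\}, \]
and define $C_i$ in the same way for every bidder $i$. The objective is separable and concave, so a maximizer is found by a one-dimensional search for a common quantile of the $M_j$.

\begin{claim}\label{clm:budget}
One can compute a scheme that earns at least $\frac{\ln2}2C_0$.
\end{claim}
\begin{proof}
Let $Q=R_0(p)$, which we may assume is positive, and let $V$ be a maximizer. For each $j$ use the bundle $x^j=\frac{p_j}2\big(e_j+\frac{V_j}Qp\big)$. These bundles sum to at most $p$. Put $Z=v_0(p)/Q$. Bidder $0$ bids at least $\frac{p_j}2V_jZ$ for $x^j$, and some other bidder bids at least $\frac{p_j}2M_j$. Hence
\[ \rev(x^j)\ge\frac{p_j}2\E[\min(V_jZ,M_j)]\ge\frac{p_j}2\,\E[\min(Z,1)]\,\E[\min(V_j,M_j)]. \]
The variable $Z$ is a convex combination of variables of monopoly revenue $1$. So $\E[\min(Z,1)]\ge\ln2$, by concavity and Claim~\ref{clm:min}.
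\end{proof}

For the converse, we show that pooling types cannot make the upper tail of the highest value much heavier.

\begin{claim}\label{clm:pool}
Let $r(x)>0$ and $\lambda_j=x_jr_j/r(x)$. For every $\tau\ge4$,
\[ \Pr[M(x)>\tau\,r(x)]\ \le\ 2\sum_j\lambda_j\Pr[M_j>\tau r_j/2]. \]
\end{claim}
\begin{proof}
Types with $r_j=0$ have $M_j=0$ and can be ignored. For $i\ne0$ put $u_{ij}=v_{ij}/r_j$ and $u_i=\sum_j\lambda_ju_{ij}=v_i(x)/r(x)$. Quantile functions of a single-parameter bidder add, so $u_i$ is regular. Let $\pi_i=\Pr[u_i>\tau]$, $\pi_{ij}=\Pr[u_{ij}>\tau/2]$ and $P_j=\Pr[M_j>\tau r_j/2]$. Posted prices give $\pi_i\le1/\tau$ (by Claim~\ref{clm:single}) and $\pi_{ij}\le P_j\le\frac12$.

Suppose $\pi_i>0$, so that $u_i(\pi_i)=\tau$. If $\pi_i>\pi_{ij}$, then $u_{ij}(\pi_i)\le\tau/2$. Otherwise $u_{ij}(\pi_{ij})=\tau/2$, and \eqref{eq:conc} gives $\pi_iu_{ij}(\pi_i)\le\frac\tau2\cdot\frac{\pi_{ij}}{1-\pi_{ij}}$. Averaging over $j$,
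\[ \pi_i\tau\le\pi_i\frac\tau2+\frac\tau2\sum_j\lambda_j\frac{\pi_{ij}}{1-\pi_{ij}},\qquad\text{so}\qquad\pi_i\le\sum_j\lambda_j\frac{\pi_{ij}}{1-\pi_{ij}}. \]
Sum over $i\ne0$. By independence,
\[ \sum_{i\ne0}\frac{\pi_{ij}}{1-\pi_{ij}}\le\prod_{i\ne0}\frac1{1-\pi_{ij}}-1=\frac{P_j}{1-P_j}\le2P_j.\qedhere \]
\end{proof}

\begin{claim}\label{clm:upper}
For every choice of bidder $0$, we have $\OPT\le6\,\REV_{-0}+4\,C_0$.
\end{claim}
\begin{proof}
Fix a bundle $x$, and write $r=r(x)$ and $R=R_0(x)$. If $r=0$ or $R=0$, then $\rev(x)\le r$, so assume that both are positive. The price is either the second highest bid among the bidders other than $0$, or $\min(v_0(x),M(x))$. By Claim~\ref{clm:single}, the first has expectation at most $r$, and we also have $\Pr[v_0(x)>\tau]\le R/\tau$ and $\Pr[M(x)>\tau]\le r/\tau$. Therefore
\[ \rev(x)\le r+\E[\min(R,M(x))]+\int_R^\infty\frac R\tau\cdot\frac r\tau\,d\tau=2r+\E[\min(R,M(x))]. \]
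Put $V_j(x)=Rr_j/r$, so that $\sum_jx_jV_j(x)=R$. Claim~\ref{clm:pool} gives
\[ \E[\min(R,M(x))]\le4r+2r\sum_j\lambda_j\int_0^{R/r}\Pr[M_j>\tau r_j/2]\,d\tau\le4r+4\sum_jx_j\E[\min(V_j(x),M_j)]. \]
Hence $\rev(x)\le6r(x)+4\sum_jx_j\E[\min(V_j(x),M_j)]$, where $V(x)=0$ in the degenerate cases.

Sum this over the bundles of a scheme, and put $V_j=\sum_Sx^S_jV_j(x^S)/p_j$. Then $\sum_jp_jV_j\le R_0(p)$. The map $V\mapsto\E[\min(V,M_j)]$ is concave and vanishes at $0$, so
\[ \sum_Sx_j^S\,\E[\min(V_j(x^S),M_j)]\le p_j\E[\min(V_j,M_j)]. \]
The scheme therefore earns at most $6r(p)+4C_0$.
\end{proof}

\begin{theorem}\label{thm:char}
For single-parameter bidders let $\Lambda=\min_i\,(6\,\REV_{-i}+4\,C_i)$. Then $\Lambda/41\le\OPT\le\Lambda$, and a scheme earning $\Lambda/41$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
The upper bound is Claim~\ref{clm:upper}. Take bidder $0$ from Theorem~\ref{thm:earn}. Use the scheme of that theorem or of Claim~\ref{clm:budget}, whichever has the larger guarantee. The ratio is at most $6(2+2/\ln2)+8/\ln2<41$.
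\end{proof}

\section{Working in Polynomial Time}
\label{sec:ptas}

In this section the values are $\alpha$-strongly regular, and the bidders need not be single-parameter. Finding the best scheme is a linear program with one variable per bundle. We show that polynomially many bundles suffice.

Sampling a few types from a bundle, as in \cite{Cheng}, creates an error proportional to the size of the values. Two things are needed to make the error a small fraction of $\OPT$. We sample in proportion to revenue, which Theorem~\ref{thm:earn} relates to $\OPT$. And we control the {\em relative} error of bidder $0$, whose values may be far larger than $\OPT$.

\subsection{A Small LP}
Take bidder $0$ from Theorem~\ref{thm:earn}, so that $r(p)\le5\,\OPT$. If $r(p)=0$, then $\OPT=0$, so assume $r(p)>0$. Define
\[ \lambda=r(p)/R_0(p),\qquad w_j=r_j+\lambda R_{0j},\qquad w(x)=\sum_jx_jw_j. \]
(If $R_0(p)=0$, take $w_j=r_j$ and ignore what is said below about bidder $0$.) Then $w(p)\le10\,\OPT$. Types with $w_j=0$ are worthless and are discarded.

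Fix $\eps\in(0,\frac12)$, and put $\eta=(\eps^2/12\kappa)^2$ and $s=\lceil(4\kappa/\eta)^{2/\alpha}\rceil$. Let $\mathcal Z$ consist of the at most $m^s$ bundles of the form $\frac1s\sum_{k=1}^se_{j_k}/w_{j_k}$. Each has $w(z)=1$. Our program is
\begin{equation}\label{eq:lp}
\max\ \sum_{z\in\mathcal Z}y_z\,\rev(z)\qquad\text{subject to}\qquad\sum_{z\in\mathcal Z}y_z\,z\le p,\quad y\ge0.
\end{equation}
A feasible solution is a scheme, with bundles $y_zz$.

\subsection{Bounding the Loss}
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_kY_k|^\rho\le2\sum_k\E|Y_k|^\rho$ for independent mean-zero variables and $1\le\rho\le2$. It implies that the average $\bar Y$ of $s$ independent copies of $Y$ satisfies
\begin{equation}\label{eq:vbe}
\E\big|\bar Y-\E Y\big|\le4s^{-\alpha/2}\|Y\|_\rho\le\frac\eta\kappa\|Y\|_\rho.
\end{equation}

\begin{claim}\label{clm:sparse}
Let $w(x)=1$ and $\lambda R_0(x)\ge\eps/2$. There is a random $z\in\mathcal Z$ with $\E[z]=x$ and $\E[\rev(z)]\ge(1-\eps)\rev(x)-\eps$.
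\end{claim}
\begin{proof}
Draw $j_1,\dots,j_s$ independently, each equal to $j$ with probability $x_jw_j$, and let $z$ be the corresponding bundle. Then $\E[z]=x$. Put $\Delta_i=|v_i(z)-v_i(x)|$.

{\em The bidders other than $0$.} Fix all the values. For each $i\ne0$, inequality \eqref{eq:vbe} bounds the expectation of $\Delta_i$ over the draws by
\[ \frac\eta\kappa\Big(\sum_jx_jw_j\,(M_j/w_j)^\rho\Big)^{1/\rho}. \]
By Claim~\ref{clm:tail}, $\|M_j/w_j\|_\rho\le\kappa$. By Jensen's inequality, the displayed bound has expectation at most $\eta$ over the values. It does not depend on $i$, so $\E[\Delta_i]\le\eta$ even if $i\ne0$ is chosen as a function of the values.

{\em Bidder $0$.} Claim~\ref{clm:tail}, applied to him alone, gives $\|v_{0j}/w_j\|_\rho\le\kappa/\lambda$. So $\E[\Delta_0]\le\eta/\lambda$ in the same way. Let $F$ be the event $v_0(z)<(1-\eps)v_0(x)$, and put $\gamma=\sqrt\eta/\eps<\frac12$.

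Recall that $v_0(x)/R_0(x)$ is a convex combination of the variables $v_{0j}/R_{0j}$. By Claim~\ref{clm:min}, each of these is at most $2\gamma$ with probability at most $2\gamma$. If the combination is at most $\gamma$, then this happens for at least half of the weight. By Markov's inequality, $\Pr[v_0(x)\le\gamma R_0(x)]\le4\gamma$. Hence
\[ \Pr[F]\le4\gamma+\Pr[\Delta_0>\eps\gamma R_0(x)]\le4\gamma+\frac{2\eta}{\eps^2\gamma}=\frac{6\sqrt\eta}\eps=\frac\eps{2\kappa}. \]

{\em The price.} Let $I$ consist of the two highest bidders for $x$. Outside $F$, consider the bids of these two bidders for $z$. On $F$, use $\maxtwo_iv_i(x)\le M(x)$. In both cases,
\[ \maxtwo_iv_i(z)\ \ge\ (1-\eps)\maxtwo_iv_i(x)-\sum_{i\in I\setminus\{0\}}\Delta_i-M(x)\mathbf 1_F. \]
The event $F$ depends only on the draws and on bidder $0$, so it is independent of $M(x)$. Also $\E[M(x)]\le\kappa r(x)\le\kappa$. The last two terms thus cost at most $2\eta+\eps/2\le\eps$ in expectation.
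\end{proof}

\begin{theorem}\label{thm:ptas}
Suppose that all values are $\alpha$-strongly regular. For every $\eps\in(0,\frac12)$, a randomized algorithm running in time $\mathrm{poly}(n,m^s,s)$, where $s=(1/\alpha\eps)^{O(1/\alpha)}$, finds with probability $1-\eps$ a scheme earning $(1-32\eps)\OPT$. Each signal of the scheme involves at most $s$ types.
\end{theorem}
\begin{proof}
Take any scheme, and mix a little of the prior into each of its bundles:
\[ \hat x^S=(1-\eps)x^S+\eps\,\frac{w(x^S)}{w(p)}\,p. \]
The new bundles sum to at most $p$. They satisfy $w(\hat x^S)=w(x^S)$ and $\rev(\hat x^S)\ge(1-\eps)\rev(x^S)$. Since $\lambda R_0(p)=w(p)/2$, they also satisfy $\lambda R_0(\hat x^S)\ge\frac\eps2w(\hat x^S)$.

So Claim~\ref{clm:sparse} applies to $\hat x^S/w(\hat x^S)$. Give each $z\in\mathcal Z$ its probability in that claim, multiplied by $w(\hat x^S)$, and sum over $S$. This is a feasible solution of \eqref{eq:lp}. Taking the supremum over schemes, the value of \eqref{eq:lp} is at least
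\[ (1-\eps)^2\OPT-\eps\,w(p)\ge(1-12\eps)\OPT. \]

It remains to estimate the coefficients. The price of $z$ is at most $M(z)$, and $\|M(z)\|_\rho\le\kappa$. By \eqref{eq:vbe}, the average price over $s$ draws of the values is within $\eps$ of $\rev(z)$ with probability at least $\frac34$. Taking medians of $O(\log(|\mathcal Z|/\eps))$ such averages makes all estimates this accurate, with probability $1-\eps$. Every feasible $y$ has $\sum_zy_z\le w(p)\le10\,\OPT$, so solving \eqref{eq:lp} with the estimates loses at most $20\eps\,\OPT$.
\end{proof}

\section{Handling Exponentially Many Types}
\label{sec:exp}

Now a type is a vector of attributes, and the prior is too large to list. An algorithm sees the actual type, draws independent samples from $p$, and outputs a signal from a countable set. It may query the value distributions of any type, and these may depend on the attributes in any way. As before, the bidders know $p$ and the scheme that the algorithm implements. In this section all values lie in $[0,1]$.

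\subsection{Constant Factors from Few Samples}

\begin{theorem}\label{thm:sample}
With $O(\delta^{-2}\log(n/\delta))$ samples and $\mathrm{poly}(n,1/\delta)$ time, one can implement a scheme that earns at least $\frac15\min_i\SREV_{-i}-\delta$. It earns at least $\frac\alpha{40}\max\{\OPT,\min_i\REV_{-i}\}-\delta$ if the values are $\alpha$-strongly regular, and at least $\frac1{41}\OPT-\delta$ if the bidders are single-parameter. In fact $O(\delta^{-2}\log n)$ samples suffice.
\end{theorem}
\begin{proof}
Insert the actual type at a uniformly random position in a list of $K-1$ samples. Compute the scheme of Theorem~\ref{thm:earn} (of Theorem~\ref{thm:char} for single-parameter bidders) for the uniform prior on the $K$ positions. Announce the list, together with the signal that this scheme sends for the actual position. The list consists of $K$ independent draws from $p$, and given the list, the actual position is uniform. So the revenue is exactly the expected revenue on the sampled instance.

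It remains to compare the benchmarks. For each choice of bidder $0$, fix a maximizer $V\le1$ in the definition of $C_0$ for the true prior. Consider the averages over the list of
\[ r_j,\qquad\E[\min(V_j,M_j)],\qquad V_j-R_{0j}. \]
These are $3n$ averages of independent variables in $[-1,1]$. Let $D$ be the largest deviation of one of them from its mean. By Hoeffding's bound, $\E[D]=O(\sqrt{\log n/K})$.

On the sampled instance, $\SREV_{-0}$ drops by at most $D$. The vector $V$ loses at most $D$ in the objective and exceeds the budget by at most $D$. Lowering it to meet the budget loses at most $D$ more, because $\E[\min(V_j,M_j)]$ is $1$-Lipschitz in $V_j$. So $C_0$ drops by at most $2D$, and $\Lambda$ by at most $14D$. Take $K=O(\delta^{-2}\log n)$, and apply Theorems~\ref{thm:earn}, \ref{thm:alpha} and~\ref{thm:char}.
\end{proof}

\subsection{No Approximation Scheme from Samples}
With known valuations, polynomially many samples give near-optimal revenue \cite{BBX}. With private valuations they do not. In the instance below, every type has a twin with which it should be pooled, and samples do not reveal the twin.

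\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For infinitely many $n$, there is a set of types with at most $n$ binary attributes, and there are single-parameter MHR valuations in $[0,1]$, such that every algorithm using at most $2^{n^c}$ samples earns at most $\OPT-\frac1{50}$ on some prior.
\end{theorem}

Fix $k=10^4$ and $\gamma=1/k$. Let $N$ be a large prime and let $\ell=\lceil N^\gamma\rceil$. All $o(1)$ terms are for $N\to\infty$.

\paragraph{The bidders} There are two {\em large} bidders $a,b$, with private numbers $U_a,U_b$ uniform in $[0,1]$. There are $N^2$ {\em small} bidders, one for each point of $\mathbb F_N^2$. Small bidder $i$ has a private number $t_i\in[0,1]$ with $\Pr[t_i>\tau]=N^{-\tau}$ for $\tau<1$. This is a truncated exponential, so all of these distributions are MHR. A {\em block} is the graph of a polynomial over $\mathbb F_N$ of degree less than $\ell$. A block has $N$ points, and two distinct blocks share fewer than $\ell$.

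\paragraph{The types} A type consists of a {\em side}, $a$ or $b$, and a sequence of $k$ blocks. The large bidder named by the side values it at his private number. A small bidder $i$ lying in one of the blocks values it at $t_i/4$. All other values are $0$. A type is described by $O(\ell\log N)$ bits.

\paragraph{The prior} Draw $T=k^2\lceil N^{\ell/4}\rceil$ independent {\em pairs} $(\theta,\theta')$. In a pair, $\theta$ has side $a$ and $\theta'$ has side $b$. Their blocks are uniform and independent, except that they have the same block in one uniformly random position. The prior is uniform on these $2T$ types. Call it {\em clean} if no two blocks coincide apart from the $T$ planted coincidences. There are $N^\ell$ blocks, so it is clean with probability $1-o(1)$.

For a bundle $x$ write $|x|=\sum_\theta x_\theta$, and let $A(x)$ be the maximum of $\min(x_\theta,x_{\theta'})$ over the $T$ pairs.

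\begin{claim}\label{clm:gap}
On a clean prior, $\OPT\ge\frac{13}{48}-\gamma-o(1)$, and every bundle satisfies $\rev(x)\le(\frac14+\gamma+o(1))|x|+A(x)$.
\end{claim}
\begin{proof}
For $d\le\frac12$ let $g(d)=\E[\max(\frac12\min(U_a,U_b),d)]=d+(1-2d)^3/6$. Suppose that the auctioneer announces the pair. The large bidders bid $U_a/2$ and $U_b/2$. The $N$ bidders of the shared block bid $t_i/4$, and with probability $1-o(1)$ two of them have $t_i\ge1-\gamma$. So $\OPT\ge g(\frac14)-\gamma-o(1)$, and $g(\frac14)=\frac{13}{48}$.

For the second statement, let $|x|=1$, and let $\zeta\ge\frac12$ be the weight of the heavier side, say $a$. Let $y_B$ be the weight of the types that contain block $B$. Then $\sum_By_B=k$. A block belongs to one type or to one pair, so $y_B\le y:=\zeta+A(x)$.

Put $u_i=\sum_{B\ni i}y_B$. Small bidder $i$ bids at most $\min(u_i,1)t_i/4$. Call him {\em exceptional} if $u_i>y+\gamma$. In that case, the sum of $y_By_{B'}$ over ordered pairs of distinct blocks containing $i$ is at least $u_i(u_i-y)\ge\gamma^2$. These sums total at most $\ell k^2$ over all $i$. So there are at most $\ell k^4$ exceptional bidders, and with probability at least $1-\ell k^4N^{-2\gamma}=1-o(1)$ they all have $t_i\le2\gamma$. When that happens, every small bid is at most $(y+\gamma)/4$. Hence
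\[ \rev(x)\le\E\big[\max\big(\min(\zeta U_a,(1-\zeta)U_b),\ \zeta/4\big)\big]+A(x)+\gamma+o(1). \]
If $\zeta\ge\frac45$, the expectation equals $\zeta/4\le\frac14$. Otherwise, the minimum exceeds $\tau\le1-\zeta$ with probability $1-\frac{\tau(1-\tau)}{\zeta(1-\zeta)}\le(1-2\tau)^2$. So the expectation is at most $g(\zeta/4)\le g(\frac15)<\frac14$.
\end{proof}

\begin{claim}\label{clm:twin}
Fix an algorithm that uses $K\le2^\ell$ samples, and let $x^S$ be the bundles of the scheme it implements. Then $\E\sum_SA(x^S)\le\gamma+o(1)$, where the expectation is over the prior.
\end{claim}
\begin{proof}
Let $\varphi(\theta,S)$ be the probability that the algorithm sends $S$ on type $\theta$, so that $x^S_\theta=\varphi(\theta,S)/2T$. Divide the pairs into groups of $k^2$. For a group $G$ put
\[ \Phi_G=\sum_S\ \max_{(\theta,\theta')\in G}\min\big(\varphi(\theta,S),\varphi(\theta',S)\big). \]
Then $\sum_SA(x^S)\le\frac1{2T}\sum_G\Phi_G$. There are $T/k^2$ groups, so it suffices to prove $\E[\Phi_G]\le2k+o(1)$.

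Let $\varphi^G$ be the scheme obtained when the samples are drawn only from the pairs outside $G$. The true samples hit $G$ with probability at most $Kk^2/T=o(1)$. So $\sum_S|\varphi(\theta,S)-\varphi^G(\theta,S)|=o(1)$ uniformly in $\theta$, and replacing $\varphi$ by $\varphi^G$ changes $\Phi_G$ by $o(1)$. The scheme $\varphi^G$ is defined on all types and is independent of the pairs in $G$. We condition on it.

Fix $S$ and $t\in(0,1)$. Let $f$ be the indicator of $\varphi^G(\theta,S)>t$, as a function of the blocks $B_1,\dots,B_k$ of a type $\theta$ of side $a$. Let $f'$ be the same for side $b$, and let $\mu,\mu'$ be their means for uniform blocks. Put $f_h=\E[f\mid B_h]$ and $f'_h=\E[f'\mid B_h]$. The functions $f_h-\mu$ are projections of $f-\mu$ on mutually orthogonal subspaces, so $\sum_h\mathrm{Var}(f_h)\le\mu$, and likewise for $f'$. By Cauchy--Schwarz, a random pair has $f=f'=1$ with probability
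\[ \mu\mu'+\frac1k\sum_{h=1}^k\mathrm{Cov}(f_h,f'_h)\ \le\ \mu\mu'+\frac1k\sqrt{\mu\mu'}. \]
The probability that this holds for some pair of $G$ is therefore at most
\[ \min(1,k^2\mu\mu')+k\sqrt{\mu\mu'}\ \le\ 2k\sqrt{\mu\mu'}\ \le\ k(\mu+\mu'). \]
Integrate over $t$ and sum over $S$. Each of $\mu$ and $\mu'$ contributes $1$, because $\sum_S\varphi^G(\theta,S)=1$. The total is $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $n=N^2+2$, so $2^{n^c}\le2^\ell$ for $c=\gamma/3$ and large $N$. By Claim~\ref{clm:twin}, some clean prior has $\sum_SA(x^S)\le\gamma+o(1)$. By Claim~\ref{clm:gap}, the algorithm earns at most $\frac14+2\gamma+o(1)$ on it. This falls short of $\OPT$ by at least $\frac1{48}-3\gamma-o(1)>\frac1{50}$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:open}

For regular single-parameter bidders, three simple schemes suffice up to a constant factor. The auctioneer reveals the type, or solves the known-valuations program for the monopoly revenues, or spreads the interest of one strong bidder over all the types. None of them uses a reserve price or treats the bidders differently in the auction itself. Reaching $(1-\eps)\OPT$ is a different task, which requires finding the particular types that fit together. Under strong regularity this can be done when the types are listed, but not when they can only be sampled.

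Some questions remain:
\begin{itemize}
\item What is the best constant in Theorem~\ref{thm:earn}? It lies between $2$ and $2+2/\ln2\approx4.89$.
\item Theorem~\ref{thm:ptas} needs $\alpha>0$. Is there an approximation scheme for regular single-parameter bidders with listed types?
\item The prior in Theorem~\ref{thm:lower} has strongly correlated attributes. Is near-optimal revenue attainable in polynomial time when the attributes are independent and each concerns one bidder?
\end{itemize}

\end{document}
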